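# Loop spaces and Langlands parameters without completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Zvi and Nadler recover the finite Hecke category, and the Langlands parameter categories of real groups, from circle-equivariant coherent sheaves after completing at one monodromy. We remove the completion. For every real inner class, the Tate category of the whole parameter stack is the 2-periodic perfect derived category of one ordinary algebra, finite over the ring of functions on the Cartan. Up to Morita equivalence, its completions are Soergel's completed geometric extension algebras. A parabolic version covers singular infinitesimal characters. In the complex case, for simply connected derived group, we obtain the universal monodromic Hecke category of the dual group.

## 1. Introduction

### Setting

We work over $\mathbb C$. Functors are derived, and $\operatorname{Coh}$ is the bounded dg category of coherent sheaves.

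Let $G$ be a connected reductive group with universal Cartan $H$, Weyl group $W$ and flag variety $\mathcal B$. Let $\eta$ be a pinned automorphism with $\eta^2=1$, and put $G^1=G\eta\subset G\rtimes\mathbb Z/2$. For a set $I$ of simple roots, with partial flag variety $\mathcal P_I$, define
$$\mathcal Z_I=\{(g,P)\in G^1\times\mathcal P_I: g^2\in P\}/G,\qquad \mathcal Z=\mathcal Z_\emptyset .$$
The eigenvalues of $g^2$ give a map $\mathcal Z_I\to H/W_I$. The stack $\mathcal Z$ is the Langlands parameter stack of [BN2]. For $G\times G$ with $\eta$ the swap, it is the Steinberg stack $\mathcal L(B\backslash G/B)$.

For $z\in Z(G)^\eta$, the automorphism $\gamma_z=zg^2$ of the identity of $\mathcal Z_I$ defines an action of $S^1=B\mathbb Z$. The case $z=1$ is the rotation of the Möbius strip in [BN2]. Let $\operatorname{Tate}_z(\mathcal Z_I)$ be the idempotent completion of $\operatorname{Coh}(\mathcal Z_I)^{S^1}[u^{-1}]$, where $H^*(BS^1)=\mathbb C[u]$. Put $z_\rho=(2\rho^\vee)(-1)$.

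For $a\in H/W_I$, put
$$X_{I,a}=\coprod_y\{P:(y,P)\in\mathcal Z_I\text{ maps to }a\}/G^y,$$
where $y$ runs over the semisimple classes in $G^1$. The stack $X_{\emptyset,a}$ is the space $\coprod_\sigma K_{a,\sigma}\backslash G_a/B_a$ of [BN2].

The parameter stack of [ABV] at any infinitesimal character $\xi$ has the form $X_{I,a}$. Take $a=e^{2\pi i\xi}$ and a parabolic with Levi $G^\xi$ that contains the root spaces with $\beta(\xi)\in\mathbb Z_{>0}$.

### Previous results

The two main theorems of [BN2] recover $\mathcal D$-modules on $X_{\emptyset,a}$ from the completion of $\mathcal Z$ at $a$. They use a $\mathbb G_m$-action and a unipotent circle action that exist only after completion.

Chen [C1, C2] and Ben-Zvi–Chen–Helm–Nadler [BCHN] made this theory functorial and treated the full rotation action, still one parameter at a time. Soergel–Virk–Wendt [SVW] proved formality of the constructible category at each fixed parameter.

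Ben-Zvi and Nadler [BN3] call objects of the uncompleted Tate category of a loop space *potent $\mathcal D$-modules*. Their main conjecture predicts that potent $\mathcal D$-modules on $B\backslash G/B$ form the universal Hecke category of the dual group. The analogue for $K$-motives is known [Ta, EE]. Erlikhman–Schefers [ES] proved Kashiwara's lemma for potent $\mathcal D$-modules. I know of no computation of the uncompleted category for general real groups.

### New results

**Theorem A.** For all $G,\eta,I$ there is an explicit object $\mathcal M_I\in\operatorname{Coh}(\mathcal Z_I)$ with the following properties.

1. $\operatorname{Ext}^n(\mathcal M_I,\mathcal M_I)=0$ for $n\ne0$, and $A_I=\operatorname{End}(\mathcal M_I)$ is finite over $\mathcal O(H/W_I)$. Thus $\operatorname{Perf}(A_I)$ is a full subcategory of $\operatorname{Coh}(\mathcal Z_I)$.
2. There is a $\mathbb C[u^{\pm1}]$-linear equivalence
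$$\operatorname{Tate}_{z_\rho}(\mathcal Z_I)\simeq\operatorname{Perf}(A_I[u^{\pm1}]).$$
3. More generally, $\operatorname{Tate}_z(\mathcal Z_I)\simeq\operatorname{Perf}(e_zA_I[u^{\pm1}])$. Here the central idempotent $e_z$ projects onto the summand of $\mathcal M_I$ on which $zz_\rho$ acts trivially.

**Theorem B.** For every $a\in H/W_I$, the completion of $A_I$ at $a$ is isomorphic to $\prod_n\operatorname{Ext}^n(\mathcal K_a,\mathcal K_a)$. Here $\mathcal K_a$ is a finite sum of shifted simple perverse sheaves on $X_{I,a}$ in which every simple perverse sheaf occurs.

So the geometric extension algebras of [So], which jump as $a$ varies, come from a single algebra. The twist by $z_\rho$ is needed to see every block.

**Theorem C.** Suppose $G$ has simply connected derived group. Put $R=\mathcal O(H)$, and let $\mathrm{SBim}$ be the category of summands of sums of the bimodules $R\otimes_{R^{s_1}}\cdots\otimes_{R^{s_n}}R$, with $s_i$ simple reflections. Then
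$$\operatorname{Tate}_1\big(\mathcal L(B\backslash G/B)\big)\simeq K^b(\mathrm{SBim})\otimes\mathbb C[u^{\pm1}]\simeq\mathcal H^{\rm mon}(G^\vee)\otimes\mathbb C[u^{\pm1}].$$
Here $\mathcal H^{\rm mon}(G^\vee)$ is the universal monodromic Hecke category of [Ta, EE], and tensor products are idempotent completed.

Theorem C is the Betti form of the prediction of [BN3]. It is also what loop rotation suggests on the other side of the affine equivalence of Dhillon–Taylor [DT], which we do not use. Only Theorem B uses the completed theory. We do not prove Soergel's conjecture on Harish-Chandra modules.

### Method and credit

We single out *pure* coherent complexes by bounding the weights and degrees of their fibres. Weight conditions of this kind go back to Teleman [Te], Halpern-Leistner [HL], Špenko–Van den Bergh [ŠV] and Pădurariu–Toda [PT]. The additional condition on degrees makes pure objects behave like the tilting sheaves of Ionov–Yun [IY]. The induction from cuspidal objects follows Lusztig–Vogan [LV]. The Tate calculation on a torus follows Preygel's description by matrix factorizations [P].

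## 2. Geometry

### Frames

A *frame* of $\mathcal Z_I$ is a triple $x=(y,P,T)$, where $T\subset P$ is a maximal torus, $y\in G^1$ normalizes $T$, and $y^2\in T$. We use the following notation.

- $\theta=\operatorname{Ad}y|_T$ and $S=(T^\theta)^\circ$.
- $L\supset T$ is the Levi subgroup of $P$.
- $\Phi_x$ is the set of roots of the nilradical $\mathfrak u_P$, and $\Psi_x=\Phi_x\cap\theta\Phi_x$.

A root is *real* if $\theta\beta=-\beta$, equivalently if it is trivial on $S$. No root in $\Psi_x$ is real. We write $gB$ for the conjugate of a Borel subgroup.

Let $\beta$ be real, and put $G_\beta=\langle T,U_{\pm\beta}\rangle$. Then $y$ acts on the adjoint group $PGL_2$ of $G_\beta$ by an element inverting a maximal torus. Such an element has order two, so $y^2$ is central in $G_\beta$. Let $S_\beta$ be the one-dimensional torus fixed by $y$ in the derived group of $G_\beta$. The *Cayley transform* $T'=Z(G_\beta)^\circ S_\beta$ is a $y$-stable maximal torus containing $y^2$, with $S'=SS_\beta$.

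**Lemma 2.1.** For every frame, $z_\rho y^2\in S$.

*Proof.* Conjugate $T$ to the torus of the pinning. Write $y=tn_w\eta$, with $n_w$ the Tits lift of $w$. Then $\eta(w)=w^{-1}$. Induction on length gives $n_wn_{w^{-1}}=\exp(\pi i(\rho^\vee-w\rho^\vee))$. Since $w\rho^\vee=\theta\rho^\vee$,
$$z_\rho y^2=t\theta(t)\exp(-\pi i(\rho^\vee+\theta\rho^\vee))\in S.\qquad\square$$

### Strata

Let $O_w\subset\mathcal B\times\mathcal B$ be the $G$-orbit indexed by $w$. Let $\mathcal Z_w$ be its scheme-theoretic preimage under $(g,B)\mapsto(B,gB)$. We consider only those $w$ for which $\mathcal Z_w$ is nonempty.

Fix $(B,B')\in O_w$ and write $B\cap B'=B_w=TU_w$. The elements of $G^1$ exchanging $B$ and $B'$ form one coset $yB_w$. By conjugacy of maximal tori in $B_w$, we may assume that $x=(y,B,T)$ is a frame. Thus
$$\mathcal Z_w=yB_w/B_w$$
is smooth of dimension zero, with trivial canonical bundle. The Lie algebra $\mathfrak u_w$ and the conormal space of $O_w$ both have weights $\Psi_x$.

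The projection $\pi=\pi_I:\mathcal Z\to\mathcal Z_I$ is projective and surjective, so $\dim\mathcal Z_I\le 0$. Inside the smooth stack $\mathcal Y_I=(G^1\times\mathcal P_I)/G$, the stack $\mathcal Z_I$ is locally cut out by $\dim\mathcal Y_I$ equations. Hence it is a local complete intersection and equals the derived fibre product $G^1/G\times_{G/G}P/P$. All three factors have trivial canonical bundle. Therefore $\mathcal O$ is the dualizing complex of $\mathcal Z_I$, and $\pi^!\cong\pi^*$. Write $\mathbb D=R\mathcal Hom(-,\mathcal O)$.

The complex $\pi_*\mathcal O$ is a vector bundle containing $\mathcal O$ as a summand. By base change it suffices to check this for $B/B\to P/P$. There it is a sheaf by Grauert–Riemenschneider vanishing, it is locally free by self-duality, and the trace splits off $\mathcal O$. Thus
$$F\text{ is a summand of }\pi_*\pi^*F.\tag{2.1}$$

Put $\mathcal T_w=yT/T$, with projection $p:\mathcal Z_w\to\mathcal T_w$, section $\sigma$, and induced map $\iota_w:\mathcal T_w\to\mathcal Z$. We have
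$$\mathcal T_w\cong Q_w\times BT^\theta,\qquad Q_w=yT/(1-\theta)T.$$
The eigenvalue map $Q_w\to H$, $yt\mapsto y^2\theta(t)t$, is finite.

Call a cocharacter $\lambda$ of $S$ *admissible* if it is positive on $\Psi_x$. An example is $(1+\theta)2\rho^\vee$. Fix one. Complexes on $\mathcal T_w$ decompose into $\lambda$-weight components $(-)_m$.

**Lemma 2.2.**

(a) Every $E\in\operatorname{Coh}(\mathcal Z_w)$ has a finite filtration with graded pieces $p^*((\sigma^*E)_m)$, coming from a semiorthogonal decomposition.

(b) Suppose $E\in D^-_{\rm coh}(\mathcal Z_w)$ and $\sigma^*E$ has weights $\ge0$. For a vector bundle $V$ of weight $0$ on $\mathcal T_w$, restriction gives $R\!\operatorname{Hom}(E,p^*V)\cong R\!\operatorname{Hom}((\sigma^*E)_0,V)$.

*Proof.* The Chevalley complex $\mathcal O(yB_w)\otimes\bigwedge\mathfrak u_w^*$ computes $p_*\mathcal O$. Its weights are $\le0$, and its weight-zero part is $\mathcal O(yT)$. So $R\!\operatorname{Hom}(p^*M,p^*M')=R\!\operatorname{Hom}(M,M')$ when $M,M'$ have weights $m\ge m'$.

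Since $yB_w$ is smooth and affine and $B_w$ is solvable, the line bundles given by characters of $T$ generate $\operatorname{Coh}(\mathcal Z_w)$. This gives the semiorthogonal decomposition, and applying $\sigma^*$ identifies its pieces. Part (b) follows for bounded $E$.

In general, apply (a) to $\tau_{\ge-n}E$. The negative weight components of $\sigma^*\tau_{\ge-n}E$ lie in degrees $<-n$, so they contribute only to $\operatorname{Ext}^{>n}$. Let $n\to\infty$. ∎

## 3. Pure objects

For a frame $x$ and $F\in\operatorname{Coh}(\mathcal Z_I)$, put
$$h_x(F)=\sum_jt^j\operatorname{ch}_S\operatorname{Tor}_j^{\mathcal Y_I}(F,\mathbb C_x)\in\mathbb N[X^*(S)][t^{\pm1}].$$
For a multiset $\Sigma$ of characters, put $\Lambda(\Sigma)=\prod_{\beta\in\Sigma}(1+te^\beta)$.

Let $\lambda\in X_*(S)_{\mathbb Q}$. Let $n_-$ and $n_0$ count the $\beta\in\Sigma$ with $\beta(\lambda)<0$ and $\beta(\lambda)=0$, respectively. Write $h\prec_\lambda\Sigma$ if every monomial $t^je^\nu$ of $h$ satisfies
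$$\nu(\lambda)\ge\sum_{\beta\in\Sigma}\min(0,\beta(\lambda)),\qquad\text{with equality only if }n_-\le j\le n_-+n_0.$$
Since coefficients are nonnegative, checking one factor at a time gives
$$h\prec_\lambda\Sigma\iff h\,\Lambda(\Sigma')\prec_\lambda\Sigma\sqcup\Sigma'.\tag{3.1}$$

Call $\lambda$ *generic* if it is nonzero on every non-real root.

**Definition.** $F$ is *pure* if $h_x(F)\prec_\lambda\Phi_x$ for every frame $x$ and every generic $\lambda$.

### Local equations

Write $\mathcal Y_I=G^1/P$. On an $S$-stable affine neighbourhood $V$ of $y$, the equations of $\mathcal Z_I$ are the root coordinates $f_\beta$, $\beta\in\Phi_x$, of the point $g^2P$ in the big cell. The function $f_\beta$ has weight $\beta$.

Up to $\operatorname{Ad}y^2$, the differential of these equations at $y$ is $\xi\mapsto(1+\operatorname{Ad}y^{-1})\xi\bmod\mathfrak p$. If $\beta\notin\Psi_x$, the coordinate $\xi_{-\theta\beta}$ occurs in $df_\beta$ and in no other differential. After shrinking $V$, the $f_\beta$ with $\beta\notin\Psi_x$ therefore cut out a smooth subvariety $V'$.

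Define $h'_x(F)$ as above, but with Tor computed on $V'$. Extend the equations of $V'$ to $S$-homogeneous parameters at $y$. The Koszul resolution of $\mathbb C_y$ then gives
$$h_x(F)=h'_x(F)\,\Lambda(\Phi_x\smallsetminus\Psi_x).\tag{3.2}$$

**Lemma 3.1.** Suppose $h_x(F)\prec_\lambda\Phi_x$ for all generic $\lambda$. Then this holds for every $\lambda$ that is nonzero on each root of $\Psi_x$. For such $\lambda$, the only weight of $h'_x(F)$ that can attain the bound for $\Psi_x$ is $\mu=\sum_{\beta\in\Psi_x,\ \beta(\lambda)<0}\beta$.

*Proof.* By (3.1) and (3.2), the condition is $h'_x(F)\prec_\lambda\Psi_x$. Near $\lambda$, the bound is the linear function $\mu$, the number $n_-$ is constant, and $n_0=0$. For a weight $\nu$ of $h'_x(F)$, density of generic points gives $\nu-\mu\ge0$ near $\lambda$. Equality at $\lambda$ forces $\nu=\mu$. The degree condition then follows from a nearby generic point. ∎

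**Proposition 3.2.** The functors $\mathbb D$, $\pi^*$ and $\pi_*$ preserve purity.

*Proof.* *Duality.* Grothendieck duality on $\mathcal Y_I$ replaces a monomial $t^je^\nu$ by $t^{|\Phi_x|-j}e^{\delta-\nu}$, where $\delta=\sum_{\Phi_x}\beta$. This exchanges the conditions for $\lambda$ and $-\lambda$.

*Pullback.* Let $T\subset B\subset P$, and let $\Phi_L^+$ be the roots of $B\cap L$. Locally, $\pi^*F$ is $F$ tensored with the Koszul complex of the additional equations $f_\beta$, $\beta\in\Phi_L^+$. So
$$h_{(y,B,T)}(\pi^*F)=h_{(y,P,T)}(F)\,\Lambda(\Phi_L^+),$$
and (3.1) applies.

*Pushforward.* Fix $x=(y,P,T)$ and a generic $\lambda$. We use descending induction on $\dim S$.

Suppose $L$ has a real root. Let $x'=(y,P,T')$ be the Cayley transform. The cocharacter $\lambda$ has no zero weight on $\mathfrak u_P\cap\operatorname{Ad}(y)\mathfrak u_P$, so it is nonzero on each root of $\Psi_{x'}$. Induction and Lemma 3.1 give $h_{x'}(\pi_*F)\prec_\lambda\Phi_{x'}$. This condition depends only on $(y,P,\lambda)$, so it holds for $x$ too.

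Suppose $L$ has no real root. The fibre to be computed is $R\Gamma(P/B,E)$, where $E$ is the derived restriction of $F$ from $\mathcal Y_\emptyset$ to $\{y\}\times P/B$. The fixed points of $\lambda$ are the Borel subgroups $B'$ with $T\subset B'\subset P$, and each $(y,B',T)$ is a frame.

Pave $P/B$ by the Białynicki-Birula cells $C\ni B'$ whose coordinate functions have positive weights. Then $R\Gamma(P/B,E)$ is filtered by local cohomology along these cells. The term for $C$ has a filtration with associated graded
$$E|_{B'}\otimes\mathcal O(C)\otimes\operatorname{Sym}N\otimes\det N\,[-c].$$
Here $N$ is the normal space at $B'$ and $c=\dim N$. The weights of $N$ are the $-\beta$ for roots $\beta$ of $B'\cap L$ with $\beta(\lambda)<0$.

The factor $\det N[-c]$ cancels exactly the contribution of these roots to the weight bound and to $n_-$. Nonconstant terms of $\mathcal O(C)\otimes\operatorname{Sym}N$ strictly increase the weight. Roots of $L$ do not contribute to $n_0$. So purity of $F$ at the frames $(y,B',T)$ gives $h_x(\pi_*F)\prec_\lambda\Phi_x$. ∎

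## 4. Morphisms between pure objects

For $F\in\operatorname{Coh}(\mathcal Z)$, put $F_w=(\iota_w^*F)_0$, using an admissible cocharacter.

**Lemma 4.1.** If $F$ is pure, then $\iota_w^*F$ has weights $\ge0$, and $F_w$ is a vector bundle in degree zero on which $S$ acts trivially. Its fibre at a frame $x$ has character the weight-zero part of $h'_x(F)$.

*Proof.* Let $M$ and $M'$ be the derived fibres of $F$ at $x$, computed on $\mathcal Z$ and on $V'$ respectively. By Lemma 3.1, $M'$ has weights $\ge0$, and its weight-zero part is $S$-trivial and lies in degree zero.

The remaining equations on $V'$ have weights $\Psi_x$. Hence there is a triangle $K\to M'\to M$ in which $K$ is filtered by the complexes $M\otimes\bigwedge^j\mathfrak u_w[j]$, $j\ge1$.

Suppose $H_i(M)$ has a negative weight, with $i$ minimal. Then $H_{i-1}(K)$ has only positive weights, so the negative weight lifts to $H_i(M')$. This is a contradiction. Thus $K$ has positive weights and $M_0=M'_0$. Every point of $yT$ gives a frame, so the lemma follows. ∎

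Let $O\subset\mathcal B\times\mathcal B$ be an open union of orbits in which $O_w$ is closed. Let $U\subset\mathcal Z$ be its preimage, with maps $q:U\to O/G$ and $j:\mathcal Z_w\to U$.

**Proposition 4.2.** Let $F,F'\in\operatorname{Coh}(U)$. If $\iota_w^*F$ and $\iota_w^*\mathbb DF'$ have weights $\ge0$, then naturally
$$R\Gamma_{\mathcal Z_w}(U,R\mathcal Hom(F,F'))\cong R\!\operatorname{Hom}_{\mathcal T_w}(F_w\otimes(\mathbb DF')_w,\mathcal O).$$

*Proof.* Put $E=F\otimes\mathbb DF'$ and $\mathcal H=R\mathcal Hom(F,F')=R\mathcal Hom(E,\mathcal O)$. Since $j^!\mathcal O\cong\mathcal O$, for a vector bundle $V$ on $\mathcal Z_w$ we have
$$R\!\operatorname{Hom}(j_*V,\mathcal H)=R\!\operatorname{Hom}(j^*E\otimes V,\mathcal O).$$
By Lemma 2.2, this vanishes if $\sigma^*V$ has positive weights. For $V=\mathcal O$ it is the right side of the proposition.

The left side is $\operatorname{colim}_nR\!\operatorname{Hom}(q^*(\mathcal O/\mathcal J^n),\mathcal H)$, where $\mathcal J$ is the ideal of $O_w$. The derived preimage of $O_w$ is quasi-smooth, with smooth classical truncation $\mathcal Z_w$. So the cohomology of its structure sheaf is the exterior algebra of an excess conormal bundle $\mathcal E$.

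Let $N^*$ be the pullback of the conormal bundle of $O_w$. At a frame, the cotangent complexes of $\mathcal Z$ and $\mathcal Z_w$ both have virtual $S$-character zero. Hence $\mathcal E$ has the same weights as $N^*$, namely $\Psi_x$.

The fibre of $q^*(\mathcal O/\mathcal J^n)\to j_*\mathcal O$ is a finite extension of shifts of $j_*(\operatorname{Sym}^kN^*\otimes\bigwedge^l\mathcal E)$ with $(k,l)\ne(0,0)$. These bundles have positive weights, so they contribute nothing. ∎

**Corollary 4.3.**

(a) If $F,F'$ are pure on $\mathcal Z_I$, then $\operatorname{Ext}^n(F,F')=0$ for $n\ne0$, and $\operatorname{Hom}(F,F')$ is finite over $\mathcal O(H/W_I)$. For $I=\emptyset$, the filtration by supports has graded pieces $\Gamma(\mathcal T_w,(F_w\otimes(\mathbb DF')_w)^\vee)$, which are projective over $\mathcal O(Q_w)$.

(b) If $F$ is pure and $F|_U$ is supported on $\mathcal Z_w$, then $F|_U\cong j_*p^*F_w$.

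*Proof.* (a) For $I=\emptyset$, filter by supports using a total order refining the Bruhat order, and apply Lemma 4.1 and Proposition 4.2. For general $I$, use (2.1) and Proposition 3.2.

(b) The conormal bundle of $\mathcal Z_w$ in $\mathcal Y_\emptyset$ has weights $\Phi_x$, so $j_*p^*F_w$ is pure on $U$. Lemma 2.2(b) and adjunction give a map $F|_U\to j_*p^*F_w$ inducing an isomorphism on $(-)_w$. Its cone $K$ is supported on $\mathcal Z_w$ and has $K_w=0$. Both $\iota_w^*K$ and $\iota_w^*\mathbb DK$ have weights $\ge0$. Proposition 4.2 gives $R\!\operatorname{Hom}(K,K)=0$. ∎

## 5. There are enough pure objects

For a representation $V$, let $|V|_\lambda$ be the sum of the absolute values of its $\lambda$-weights. An involution of a semisimple Lie algebra is *split* if it acts by $-1$ on some Cartan subalgebra. The next lemma is a strict form, for split involutions, of the Benoist–Kobayashi inequality [BK].

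**Lemma 5.1.** Let $\theta$ be a split involution of a semisimple Lie algebra $\mathfrak l$, with $(\pm1)$-eigenspaces $\mathfrak k,\mathfrak q$. Let $\mathfrak t$ be a $\theta$-stable Cartan subalgebra. If $0\ne\lambda\in\mathfrak t^\theta_{\mathbb R}$, then $|\mathfrak k|_\lambda<|\mathfrak q|_\lambda$.

*Proof.* Call a $\theta$-fixed root compact or noncompact according as its root space lies in $\mathfrak k$ or $\mathfrak q$. Every other pair $\{\beta,\theta\beta\}$ contributes equally to both sides. So
$$f(\lambda):=|\mathfrak q|_\lambda-|\mathfrak k|_\lambda=\sum_{\rm noncompact}|\beta(\lambda)|-\sum_{\rm compact}|\beta(\lambda)|.$$

The noncompact roots span the dual of $\mathfrak t^\theta$. To see this, extend $\mathfrak t^{-\theta}$ to a Cartan subspace $\mathfrak a\subset\mathfrak q$. Cartan subspaces are conjugate and $\theta$ is split, so $\mathfrak a$ is a Cartan subalgebra. It lies in the sum of $\mathfrak t^{-\theta}$ and the noncompact root spaces. An element of $\mathfrak t^\theta$ killed by all noncompact roots thus centralizes $\mathfrak a$, and lies in $\mathfrak a\cap\mathfrak k=0$.

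Now induct on $d=\dim\mathfrak t^\theta$. If $d=1$, there is exactly one pair of $\theta$-fixed roots, and it is noncompact.

If $d\ge2$, the hyperplanes of the noncompact roots cut $\mathfrak t^\theta_{\mathbb R}$ into pointed cones. On each cone $f$ is concave and homogeneous, so it suffices to treat $\lambda$ on an extreme ray. Then $\beta(\lambda)=0$ for some noncompact $\beta$. Replace $\mathfrak t$ by the sum of $\ker\beta$ and a Cartan subalgebra of the root $\mathfrak{sl}_2$ lying in $\mathfrak q$. This keeps $\lambda$ and lowers $d$. ∎

Fix a frame $(y,B,T)$ in $\mathcal Z_w$. A *descent* is a simple root $\alpha$ with $\theta\alpha<0$. A character $\chi$ of $T^\theta/S$ is *cuspidal* if every descent $\alpha$ is real and satisfies $\chi(\alpha^\vee(-1))=-1$.

**Proposition 5.2.** For cuspidal $\chi$, the closure of $\mathcal Z_w$ is smooth and carries a line bundle $\mathcal C$ that is pure on $\mathcal Z$. The bundle $\mathcal C_w$ has character $\chi$, and $\mathcal C_v=(\mathbb D\mathcal C)_v=0$ for $v\ne w$.

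*Proof.* *The support.* Let $J$ be the set of descents, and let $P=LU_P$ be the corresponding parabolic. The involution $\theta$ is $-1$ on $J$ and takes the other simple roots to positive roots outside the span of $J$. So $y$ normalizes $P$ and induces a split involution of $L_{\rm ad}$.

Let $C\subset yP$ be the preimage of the $L_{\rm ad}$-conjugacy class of this involution. It is smooth and closed. It is connected, since it is the union of the $P$-conjugates of $yTU_P$. For $g\in C$ we have $g^2\in Z(L)U_P\subset B$. Hence $C/B$ is closed in $\mathcal Z$, and it contains $\mathcal Z_w=yTU_P/TU_P$ as a dense open substack.

*The line bundle.* Extend $\chi$ to $\nu\in X^*(T)$. Then $\theta\nu=-\nu$, and cuspidality gives
$$\nu=\nu_0+\sum_{\alpha\in J}(2k_\alpha+1)\varpi_\alpha,\qquad k_\alpha\in\mathbb Z.$$
Here the $\varpi_\alpha\in\mathbb QJ$ are the fundamental weights of $L$, and $\nu_0$ is a rational character of $P$. Every element of $yP$ takes $\nu_0$ to $-\nu_0$.

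Let $D_\alpha\subset P/B\times P/B$ be the $P$-stable divisor where the highest weight lines of $V(\varpi_\alpha)$ and its dual pair to zero. Pull it back along $g\mapsto(B,gB)$, and put
$$\mathcal C=\mathcal O(\nu)\otimes\mathcal O\Big(\sum_{\alpha\in J}k_\alpha D_\alpha\Big),$$
where $B$ acts on the fibres of $\mathcal O(\nu)$ by $\nu$. The divisors miss $\mathcal Z_w$, so $\mathcal C$ has character $\chi$ there.

*Purity.* Let $x'=(y',B,T')$ be a frame with $y'\in C$. A split involution takes $V(\varpi_\alpha)$ to its dual. So $\mathcal O(D_\alpha)$ has weight $-(1+\theta')\varpi_\alpha$ at $x'$, which is $-2\varpi_\alpha$ on $S'$. Also $\nu_0|_{S'}=0$. Thus $\mathcal C$ has weight $\rho_L|_{S'}$.

Put $\mathfrak l=\operatorname{Lie}L_{\rm ad}$ and $\mathfrak k=\mathfrak l^{y'}$. The conormal space of $C$ in $G^1$ has the weights of $\mathfrak u_P\oplus\mathfrak k$. Therefore
$$h_{x'}(\mathcal C)=e^{\rho_L}\Lambda(\mathfrak k)\Lambda(\mathfrak u_P).$$
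By (3.1), we must show that $e^{\rho_L}\Lambda(\mathfrak k)\prec_\lambda\Phi_L^+$.

If $\lambda$ acts trivially on $\mathfrak l$, this follows from $\dim\mathfrak k=|\Phi_L^+|$. Otherwise Lemma 5.1 shows that the lowest weight satisfies
$$\rho_L(\lambda)-\tfrac12|\mathfrak k|_\lambda>\rho_L(\lambda)-\tfrac14|\mathfrak l|_\lambda=\sum_{\beta\in\Phi_L^+}\min(0,\beta(\lambda)).$$
This proves purity.

If $x'\notin\mathcal Z_w$, then $\Psi_{x'}$ contains a root of $L$. For admissible $\lambda$ the inequality is then strict for both $\lambda$ and $-\lambda$. The vanishing follows from (3.2) and Lemma 4.1. ∎

For a simple root $\alpha$, put $\Xi_\alpha=\pi_\alpha^*\pi_{\alpha*}$. A *Bott–Samelson object* is a finite sum of objects $\Xi_{\alpha_n}\cdots\Xi_{\alpha_1}\mathcal C$, with $\mathcal C$ as in Proposition 5.2. These objects are pure.

**Proposition 5.3.** For each $w$ there is a Bott–Samelson object $M^w$, supported on $\mathcal Z_{\le w}$, such that every character of $T^\theta/S$ occurs in $(M^w)_w$.

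*Proof.* We induct on length and take one summand for each $\chi$. For cuspidal $\chi$, use Proposition 5.2. Otherwise choose a descent $\alpha$ that is non-real, or real with $\chi(\alpha^\vee(-1))=1$.

For $B'\in P_\alpha/B$, the pair $(B',yB')$ has position $w$, except on a finite set $\Omega$ where it has a position $v<w$. This is the usual rank-one calculation:

- If $\alpha$ is non-real, then $\Omega=\{s_\alpha B\}$. Indeed, $U_{-\theta\alpha}$ acts trivially on $P_\alpha/B$, and $U_{-\alpha}$ acts trivially on its $y$-translate.
- If $\alpha$ is real, then $\Omega$ consists of the two $B'$ for which $B'\cap G_\alpha$ is $y$-stable. They contain the Cayley transform $T'$.

The closure of $O_w$ is saturated for the $\alpha$-fibration in the first factor and the $\eta(\alpha)$-fibration in the second. So $\Xi_\alpha M^v$ is supported on $\mathcal Z_{\le w}$.

The fibre of $\pi_\alpha$ over $(y,P_\alpha)$ meets the support of $M^v$ only in $\Omega$. Near $\Omega$, the complex $M^v$ is a sheaf by Corollary 4.3(b). Hence $\pi_{\alpha*}M^v$ is a sheaf near $(y,P_\alpha)$, and its ordinary fibre surjects $T^\theta$-equivariantly onto
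$$V=\bigoplus_{B'\in\Omega}(M^v)_v|_{(y,B')}.$$
The torus $S$ acts trivially on $V$. So $V$ is a quotient of the fibre of $(\Xi_\alpha M^v)_w$, and it suffices to find $\chi$ in $V$.

In the non-real case, $(y,s_\alpha B,T)$ is a frame with the same group $T^\theta$, so $\chi$ occurs by induction.

In the real case, the stabilizer in $T^\theta$ of a point of $\Omega$ is $D=T^\theta\cap\ker\alpha\subset T'$. We have $D\cap S'\subset S\langle\alpha^\vee(-1)\rangle$. So $\chi|_D$ extends to a character of $(T')^{\theta'}/S'$. By induction and Frobenius reciprocity, $\chi$ occurs in $V$. ∎

## 6. Proof of Theorem A

Put $\mathcal M=\bigoplus_wM^w$ and $\mathcal M_I=\pi_{I*}\mathcal M$. Part (1) is Corollary 4.3(a). Part (2) is a case of (3), so fix $z$.

**Equivariance.** Write $\mathsf E(-)=\operatorname{Coh}(-)^{S^1}$. This category has a bounded t-structure whose heart consists of the coherent sheaves on which $\gamma_z$ acts as the identity. The maps $\pi,j,p,\sigma$ respect $\gamma_z$, so they are equivariant.

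The group $Z(G)^\eta$ acts on a cuspidal object $\mathcal C$ by $\chi$. By Lemma 2.1, $\gamma_z$ acts on $\mathcal C$ by $\chi(zz_\rho)$ over $\mathcal Z_w$, hence everywhere. The functors $\pi^*$ and $\pi_*$ preserve central characters. Thus $e_z$ is a central idempotent, and $e_z\mathcal M_I$ is equivariant.

Its endomorphism algebra $e_zA_I$ is concentrated in degree zero, so $S^1$ acts trivially on it. Its endomorphism algebra in the Tate category is therefore $e_zA_I[u^{\pm1}]$. It remains to show that $e_z\mathcal M_I$ generates.

The splitting of $\mathcal O\to\pi_*\mathcal O$ is a map in the heart, so (2.1) is equivariant. We may therefore assume $I=\emptyset$.

**Localization.** Let $Y\subset\mathcal Z$ be closed, with complement $U$, and let $\mathsf E_Y(\mathcal Z)$ consist of the objects supported on $Y$. Then $\mathsf E(\mathcal Z)/\mathsf E_Y(\mathcal Z)\to\mathsf E(U)$ is fully faithful.

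As in the nonequivariant case, the local cohomology triangle reduces this to one fact. A map from a coherent $F$ to a bounded quasi-coherent $Q$ supported on $Y$ factors through a coherent object supported on $Y$. If $Q$ lies in one degree, it is the union of its coherent subsheaves, and $R\!\operatorname{Hom}(F,-)^{hS^1}$ commutes with filtered colimits that are uniformly bounded below. The general case follows by induction on the amplitude of $Q$.

**Generation.** Let $\mathsf D\subset\mathsf E(\mathcal Z)$ be the thick subcategory generated by $e_z\mathcal M$ and the cones of all maps $u:F\to F[2]$. We prove $\mathsf D=\mathsf E(\mathcal Z)$ by induction on strata, in a total order refining the Bruhat order.

Let $Y$ be the union of the strata preceding $w$, and let $U$ be its complement. By localization, it suffices to show that every object of $\mathsf E(U)$ supported on $\mathcal Z_w$ lies in the thick subcategory generated by $\mathsf D|_U$.

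Using the t-structure and powers of the ideal of $\mathcal Z_w$, reduce to objects $j_*E$. The filtration in Lemma 2.2(a) is equivariant, because the connected group $S^1$ preserves each semiorthogonal component. So we reduce to $j_*p^*N$, where $N$ is a sheaf on $\mathcal T_w$, isotypic for a character $\chi$ of $T^\theta$.

On such sheaves $\gamma_z$ acts by the function
$$f_\chi(yt)=\chi(zy^2)\,\chi(\theta(t)t).$$
This is a constant multiple of a character. In characteristic zero, the ring $\mathcal O(Q_w)/(f_\chi-1)$ is therefore regular or zero. Taking a finite projective resolution, we may assume
$$N=\chi\otimes\mathcal O(Q_w)/(f_\chi-1).$$

Suppose $\chi|_S\ne1$. Then $f_\chi$ is nonconstant. The left adjoint to forgetting equivariance has underlying functor $E\mapsto\operatorname{cone}(\gamma_z-1)$, so it sends $\chi\otimes\mathcal O$ to $N$. Hence
$$\operatorname{Ext}^2_{\mathsf E}(N,N)=\operatorname{Ext}^2(\chi\otimes\mathcal O,N)=0,$$
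and $u$ kills $N$. So $j_*p^*N$ is a summand of a shift of its own cone of $u$. It extends to a coherent sheaf on $\mathcal Z$ with $\gamma_z=1$, namely a subsheaf of its ordinary direct image. That cone therefore lies in $\mathsf D|_U$.

Suppose $\chi|_S=1$. By Lemma 2.1, $f_\chi=\chi(zz_\rho)$, and we may assume this equals $1$. By Proposition 5.3, the $\chi$-component of $(e_zM^w)_w$ is a nonzero projective module over the domain $\mathcal O(Q_w)$. So $N$ is a summand of a sum of copies of it. Corollary 4.3(b) gives
$$e_zM^w|_U\cong j_*p^*(e_zM^w)_w.$$
This is an isomorphism in the heart, so it is equivariant. This completes the induction. ∎

**Corollary 6.1.** For $z=z_\rho$, every pure equivariant object $F$ is a summand of a sum of copies of $\mathcal M_I$. So $A_I$ is independent of choices up to Morita equivalence.

*Proof.* Put $A'=\operatorname{End}(\mathcal M_I\oplus F)$, and let $e$ project onto $\mathcal M_I$. By Theorem A, $eA'[u^{\pm1}]$ generates $\operatorname{Perf}(A'[u^{\pm1}])$. The module $(A'/A'eA')[u^{\pm1}]$ is right orthogonal to it, hence zero. Thus $\mathrm{id}_F$ factors through a sum of copies of $\mathcal M_I$. ∎

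**Example.** Let $G=SL_2$ and $\eta=1$. On the open stratum $T^\theta=\{\pm1\}$, and the sign character is cuspidal. It contributes a factor $\mathbb C$ of $A_\emptyset$ on which $z_\rho=-1$ acts nontrivially. This block disappears for the untwisted rotation $z=1$.

## 7. Proof of Theorem B

Fix a semisimple $y\in G^1$. Put $K=G^y$, $\mathfrak k=\operatorname{Lie}K$ and $X_I=\mathcal P_I^{y^2}/K$. This stack has finitely many points, so its coherent $\mathcal D$-modules are constructible complexes. Its odd tangent bundle is the underived stack
$$\mathfrak Z_I=\{(\xi,P)\in\mathfrak k\times\mathcal P_I^{y^2}:\xi\in\mathfrak p\}/K,$$
on which $\mathbb G_m$ acts by scaling $\xi$. We use two known results.

**Jordan decomposition** [BN2, C1, BCHN]. The map $(\xi,P)\mapsto(ye^\xi,P)$ identifies the completion of $\mathfrak Z_I$ along the nilpotent locus with the completion of $\mathcal Z_I$ over $[y]\in G^1/\!/G$. It is compatible with the maps $\pi$. This follows from Luna's slice theorem and the fact that $y^2e^{2\xi}$ fixes $P$ exactly when $y^2$ and $\xi$ do.

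**Koszul duality** ([BN1], [BN2, §2.3], and the main theorem of [C2]). Consider graded coherent complexes on the odd tangent bundle whose restriction to the formal loop space is equipped with a $B\mathbb G_a\rtimes\mathbb G_m$-equivariant structure. There is a functor $\kappa$ from these to coherent $\mathcal D$-modules with the following properties.

- $R\!\operatorname{Hom}(\kappa F,\kappa F')$ is the weight-zero part of $R\!\operatorname{Hom}(F,F')^{hB\mathbb G_a}[u^{-1}]$. The weight of $u$ is opposite to that of linear functions on $\mathfrak k$.
- $\kappa$ commutes with schematic $!$-pullback and proper pushforward.
- On a classifying stack $BK'$, it takes $\mathcal O\otimes\chi$ to a shift of the local system $\chi$, for $\chi$ a character of $\pi_0K'$.

A *model* of $F\in\operatorname{Coh}(\mathcal Z_I)$ is such a complex $F^{\rm gr}$ on $\mathfrak Z_I$ with the same completion as $F$. We abbreviate $\kappa(F^{\rm gr})$ to $\kappa F$.

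**Step 1: models exist.** Under Jordan decomposition, the support $C/B$ of a cuspidal object becomes the locus of $(\xi,B)$ satisfying three conditions:

- $y$ normalizes the parabolic $P\supset B$ of type $J$;
- $y$ induces a split involution of $L_{\rm ad}$;
- $\xi\in\mathfrak k\cap\operatorname{rad}\mathfrak p$.

This is a vector bundle over a smooth closed substack of $X=X_\emptyset$. The line bundle $\mathcal C$ depends only on $(B,gB)=(B,yB)$. So it is pulled back from that substack, and is graded. The element $\xi$ acts on it by $\nu_0(\xi)=0$. As $B\mathbb G_a$ acts through the automorphisms $e^{c\xi}$, this sheaf is canonically equivariant.

Applying $\pi_*$ and $\pi^!\cong\pi^*$ gives models of all Bott–Samelson objects and of $\mathcal M_I$.

**Step 2: morphisms.** Let $F,F'$ be pure objects with models. The stack $\mathfrak Z_I$ is projective over $\mathfrak k/K$. So each $\operatorname{Ext}^i(F^{\rm gr},F'^{\rm gr})$ is a finitely generated graded $\mathcal O(\mathfrak k)^K$-module. Likewise $\operatorname{Ext}^i(F,F')$ is finite over $\mathcal O(G^1)^G$.

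By formal functions, their completions at $0$ and $[y]$ agree. Corollary 4.3 then shows that $R\!\operatorname{Hom}(F^{\rm gr},F'^{\rm gr})$ lies in degree zero, so $B\mathbb G_a$ acts trivially on it. Koszul duality identifies its $n$th graded piece with $\operatorname{Ext}^{2n}(\kappa F,\kappa F')$, and shows that the odd Ext groups vanish. Thus, compatibly with composition,
$$\operatorname{Hom}(F,F')^\wedge_{[y]}\cong\prod_n\operatorname{Ext}^n(\kappa F,\kappa F').\tag{7.1}$$

**Step 3: semisimplicity.** Stratify $X$ by the position $w$ of $(B,yB)$. Each stratum $X_w$ comes from the fixed locus of a semisimple element on a homogeneous space, so it is a disjoint union of open and closed orbits. Since $y$ is semisimple, it normalizes a maximal torus $T\subset B\cap yB$. The stabilizer of $B$ in $K$ has component group $T^\theta/S$.

We prove by induction that $\kappa M^w$ is a sum of shifted simple perverse sheaves, including all those attached to orbits in $X_w$. By construction it is supported on $X_{\le w}$.

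For a cuspidal summand, Step 1 shows that $\kappa\mathcal C$ restricts on $X_w$ to a shift of the local system $\chi$. By Corollary 4.3 and Proposition 5.2, $\mathcal C$ is left and right orthogonal to every $M^v$ with $v<w$. By (7.1) and induction, $\kappa\mathcal C$ is left and right orthogonal to all constructible complexes on $X_{<w}$. So it is both the $!$-extension and the $*$-extension of its restriction. It is therefore a shifted intersection cohomology complex.

For a summand $\Xi_\alpha M^v$, we obtain $\pi_\alpha^!\pi_{\alpha*}\kappa M^v$. This is semisimple by the decomposition theorem, since $X\to X_{\{\alpha\}}$ is smooth and projective. Up to shift, its stalk at $B\in X_w$ is the sum of the stalks of $\kappa M^v$ over $\Omega$. The argument of Proposition 5.3 shows that this contains $\chi$. Since the orbit of $B$ is open in $X_{\le w}$, the corresponding simple perverse sheaf occurs. This completes the induction.

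The map $X\to X_I$ is smooth, projective and surjective. So $\kappa\mathcal M_I$ is semisimple. It contains every simple perverse sheaf $\mathcal S$ up to shift, because $\pi^*\mathcal S$ is semisimple and $\mathcal S$ is a summand of $\pi_*\pi^*\mathcal S$.

**Step 4: regrouping.** The algebra $A_I$ is finite over both $\mathcal O(G^1)^G$ and $\mathcal O(H/W_I)$. Its completion at $a$ is therefore the finite product of its completions at the points $([y],a)$. Each of these is the factor of (7.1), for $F=F'=\mathcal M_I$, belonging to the components of $X_I$ with eigenvalue $a$. Taking the product over $[y]$ proves the theorem. ∎

## 8. Proof of Theorem C

Apply the preceding results to $G\times G$ with the swap. Then $\gamma_1$ is loop rotation. The strata are indexed by the Weyl group of $G$, and $Q_w$ is the graph of $w$ in $H\times H$.

Every $T^\theta$ is connected, so $e_1=1$. The only cuspidal object is the structure sheaf $\mathcal O_\Delta$ of the closed stratum. In Proposition 5.3 we may always use a descent in the second factor.

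Let $\mathsf A$ consist of the summands of sums of the objects $\Xi_{s_n}\cdots\Xi_{s_1}\mathcal O_\Delta$, with $s_i$ in the second factor. By Theorem A and Corollary 6.1, the Tate category is $K^b(\mathsf A)\otimes\mathbb C[u^{\pm1}]$. We show that $\mathbb V=R\Gamma$ identifies $\mathsf A$ with $\mathrm{SBim}$, following the classical arguments of Soergel and Ginzburg.

The sheaf $\mathcal O_{\mathcal Z}$ is pure. So $\mathbb V$ takes pure objects to $R$-bimodules in degree zero, and $\mathbb V\mathcal O_\Delta=R$.

We have $\pi_{s*}\mathcal O=\mathcal O\otimes_{R^s}R$. It suffices to check this on the minimal Levi subgroup, whose derived group is $SL_2$. There the natural map of rank-two bundles is an isomorphism off the centre, which has codimension three. Consequently
$$\mathbb V\pi_{s*}F=\mathbb VF,\qquad\mathbb V\pi_s^*N=\mathbb VN\otimes_{R^s}R,\qquad\mathbb V\pi_s^!N=\operatorname{Hom}_{R^s}(R,\mathbb VN),$$
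compatibly with the adjunctions. Thus $\mathbb V$ takes the generators of $\mathsf A$ to those of $\mathrm{SBim}$. Since $\pi_s^!\cong\pi_s^*$, full faithfulness reduces by adjunction to bijectivity of
$$\operatorname{Hom}(\mathcal O_\Delta,F)\longrightarrow\operatorname{Hom}_{R\otimes R}(R,\mathbb VF),\qquad F\in\mathsf A.$$

The map $\mathcal O\to\mathcal O_\Delta$ induces an isomorphism on $(-)_w$ for $w=1$. By Corollary 4.3(a), the left side is therefore the first step of the support filtration on $\mathbb VF=\operatorname{Hom}(\mathcal O,F)$. The remaining graded pieces are projective modules over the graphs of elements $w\ne1$. They have no nonzero element killed by the ideal of the diagonal. So the first step is exactly the right side.

This proves the first equivalence. The second follows by extension of scalars from the equivalence $\mathcal H^{\rm mon}(G^\vee)\simeq K^b(\mathrm{SBim})$ of [Ta, EE], which holds when $G$ has simply connected derived group. ∎
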